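\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,lined]{algorithm2e}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\hm}{\widehat{m}}
\newcommand{\cid}{\textsc{CID}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pre}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}{Remark}

\title{A Short Proof of Coarse Hyperedge Estimation\\ using a Colorful Decision Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cH$ be a $d$-uniform hypergraph with $n$ vertices and $m$ hyperedges. The colorful decision oracle (\cid) tells us whether some hyperedge has one vertex in each of $d$ given disjoint sets. Bhattacharya, Bishnu, Ghosh and Mishra [STACS '22] showed that $\Oh_d(\log^{d+2}n)$ such queries determine $m$ up to a factor $\Oh_d(\log^{d-1}n)$ with high probability.

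We give a short, self-contained proof. It replaces their recursive degree bucketing by one observation: if vertices receive independent uniform labels, then with constant probability the labels along some hyperedge have product at most $1/m$. The proof needs no auxiliary oracles and no search over guesses for $m$. It also gives more, namely a factor $\Oh_d(\log^{(d-1)/2}n)$ from $\Oh_d(\log^{d+1}n)$ non-adaptive queries or, for $d\ge2$, from $\Oh_d(\log^{d}n)$ adaptive ones.
\end{abstract}

\section{Introduction}\label{sec:intro}

How well one can count the edges of a hidden graph depends on the questions one may ask about it. Beame \emph{et al.}~\cite{BHRRS} showed that polylogarithmically many queries suffice for an accurate estimate if a query reveals whether two disjoint vertex sets are joined by an edge. Dell, Lapinskas and Meeks~\cite{DLM22} extended this to uniform hypergraphs, and Bhattacharya \emph{et al.}~\cite{BBGM} lowered the query complexity by improving a subroutine known as \emph{coarse estimation}. That improvement is the main theorem of~\cite{BBGM}, and the purpose of this paper is to prove it simply.

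\subsection{The oracle, the result and its context}

Let $\cH=(U,\cF)$ be a $d$-uniform hypergraph with $n=|U|\ge2$ and $m=|\cF|$. An algorithm knows $U$ and $d$, and learns about $\cF$ only through the following oracle of Bishnu \emph{et al.}~\cite{BGKMS}.

\begin{defi}[Colorful decision oracle]
A \cid{} query consists of pairwise disjoint sets $A_1,\ldots,A_d\subseteq U$. The answer is \textsc{Yes} if some hyperedge has exactly one vertex in each $A_i$, and \textsc{No} otherwise.
\end{defi}

The coarse estimator of Dell \emph{et al.}~\cite{DLM22} approximates $m$ within a factor $\Oh_d(\log^d n)$ using $\Oh_d(\log^{2d+3}n)$ queries. Bhattacharya \emph{et al.} improved both quantities.

\begin{theo}[{\bf Bhattacharya \emph{et al.}}~{\cite[Theorem 1.3]{BBGM}}]\label{theo:bbgm}
For every $d$ there are a constant $C_d$ and an algorithm that makes at most $C_d\log^{d+2}n$ \cid{} queries and, with probability at least $1-n^{-\Omega(d)}$, outputs $\hm$ with
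\[
\frac{m}{C_d\log^{d-1}n}\;\le\;\hm\;\le\;C_d\,m\log^{d-1}n .
\]
\end{theo}

We prove the following stronger statement.

\begin{theo}[{\bf Main result}]\label{theo:main}
Let $d\ge1$, $\delta\in(0,1)$ and $L=\lceil d\log n\rceil$. There is an algorithm that makes $\Oh_d(\log^d n\cdot\log(2/\delta))$ non-adaptive \cid{} queries and, with probability at least $1-\delta$, outputs $\hm$ with
\[
2^{-d}\,m\;\le\;\hm\;\le\;8(2d)^d(L+1)^{d-1}\,m .
\]
\end{theo}

Since $L+1\le3d\log n$, the choice $\delta=n^{-d}$ gives Theorem~\ref{theo:bbgm} with only $\Oh_d(\log^{d+1}n)$ queries. Moreover, $\hm/\log^{(d-1)/2}n$ is then within a factor $\Oh_d(\log^{(d-1)/2}n)$ of $m$ in both directions. The only result that the proof quotes is Hoeffding's inequality.

\subsection{Coarse estimation in earlier work}

The estimators of~\cite{BHRRS,DLM22,BBGM} subsample each coordinate of a hyperedge at its own rate, try all combinations of rates on a geometric scale, and ask whether a hyperedge survives. Our queries are of the same kind, and we make their sets disjoint by color coding~\cite{AYZ}. The difficulty is to show that some combination of rates with product about $1/m$ leaves a hyperedge. The earlier proofs sort vertices into buckets by degree and keep one heavy bucket. In~\cite{BBGM} this is done recursively along prefixes of a hyperedge, and a logarithm is lost at each level.

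Later work has pursued other goals. Addanki \emph{et al.}~\cite{AMM} give a non-adaptive $(1\pm\eps)$-approximation for graphs. Dell \emph{et al.}~\cite{DLM24} study queries whose cost grows with their size. Censor-Hillel \emph{et al.}~\cite{CEV} obtain output-sensitive bounds from a sampling lemma that, at a polylogarithmic loss, provides a single good vector of rates. We know of no simpler proof of Theorem~\ref{theo:bbgm} in this literature.

The idea that replaces bucketing has its origins elsewhere. For $d=1$ it is the estimation of the size of a set from its smallest random label~\cite{FM,Cohen}. Comparing each term of a sum with its own random threshold is familiar from precision sampling~\cite{AKO}, and Barvinok and Samorodnitsky~\cite{BS} estimate the size of a set family from its best member under random weights. Closest to our Lemma~\ref{lem:product} is the perturbation bound of Hazan and Jaakkola~\cite{HJ} for partition functions, in the form given by Balog \emph{et al.}~\cite[Proposition 4]{BTGW}. With $\alpha=1$, that proposition says that for standard exponential labels the expected minimum label product over a family $T$ of tuples is at most $1/|T|$. Lemma~\ref{lem:product} is an elementary variant of this inequality, which we prove from scratch. Our contribution is to show that such an inequality does all the work in coarse estimation.

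\subsection{Setup and notation}

We write $[k]=\{1,\ldots,k\}$, and $\log$ is the logarithm to base $2$. The constant in $\Oh_d(\cdot)$ depends only on $d$. For an integer vector $\bj=(j_1,\ldots,j_d)$, let $|\bj|=j_1+\cdots+j_d$. Throughout,
\[
L=\lceil d\log n\rceil\qquad\text{and}\qquad p=(2d)^{-d}.
\]
In particular $2^L\ge n^d\ge m$.

\subsection{Paper organization}

Section~\ref{sec:prelim} defines the random sets that we query. Section~\ref{sec:over} proves the lemma on label products, and Section~\ref{sec:proof} deduces Theorem~\ref{theo:main}. Section~\ref{sec:cons}, on which the proof does not depend, discusses consequences. Hoeffding's inequality is stated in Appendix~\ref{sec:prob}.

\section{Preliminaries: Ordered hyperedges, colors and labels}\label{sec:prelim}

\paragraph*{Ordered hyperedges}
Let $\cF_o\subseteq U^d$ consist of all orderings of all hyperedges, so that $|\cF_o|=d!\,m$. A query $(A_1,\ldots,A_d)$ is answered \textsc{Yes} exactly when $A_1\times\cdots\times A_d$ contains a member of $\cF_o$. If some $A_i$ is empty, we record \textsc{No} without calling the oracle.

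\paragraph*{Colors and labels}
Give each vertex $v$ a uniform \emph{color} $\chi(v)\in[d]$ and $d$ uniform \emph{labels} $x_1(v),\ldots,x_d(v)\in(0,1]$, all independently. For $i\in[d]$ and $j\in\{0,\ldots,L\}$, put
\begin{equation}\label{eq:sets}
A_i(j)=\{v\in U:\ \chi(v)=i\ \text{ and }\ x_i(v)\le2^{-j}\}.
\end{equation}
Sets with different indices $i$ have different colors and so are disjoint. Hence $(A_1(j_1),\ldots,A_d(j_d))$ is a legal query for every $\bj\in\{0,\ldots,L\}^d$. We call it \emph{query} $\bj$.

\section{The structural lemma}\label{sec:over}

A \textsc{Yes} to query $\bj$ certifies a hyperedge whose labels have product at most $2^{-|\bj|}$. A union bound will show that products far below $1/m$ are unlikely. The next lemma shows that the value $1/m$ is reached with constant probability, whatever the shape of the hypergraph.

\begin{lem}[{\bf Main Lemma}]\label{lem:product}
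Let $k\ge0$, let $T\subseteq U^k$ be nonempty, and let the labels $x_i(v)$, for $i\in[k]$ and $v\in U$, be independent and uniform in $(0,1]$. With probability at least $2^{-k}$, some $(v_1,\ldots,v_k)\in T$ satisfies
\[
x_1(v_1)\cdots x_k(v_k)\le\frac1{|T|}.
\]
\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$, both sides equal $1$. For $k\ge1$, let
\[
T_v=\{(v_1,\ldots,v_{k-1}):(v_1,\ldots,v_{k-1},v)\in T\},
\]
and call $v$ \emph{lucky} if $x_k(v)\le|T_v|/|T|$. Since $\sum_v|T_v|=|T|$, the probability that no vertex is lucky is
\[
\prod_{v\in U}\left(1-\frac{|T_v|}{|T|}\right)\le e^{-1}<\frac12 .
\]
Fix any outcome of $x_k$ that has a lucky vertex, and fix such a vertex $v$. Then $T_v$ is nonempty, because $x_k(v)>0$. The labels $x_1,\ldots,x_{k-1}$ are independent of $x_k$. So by induction, with conditional probability at least $2^{-(k-1)}$, some tuple of $T_v$ has label product at most $1/|T_v|$. Appending $v$ gives a tuple of $T$ with label product at most $\frac{1}{|T_v|}\cdot\frac{|T_v|}{|T|}=\frac1{|T|}$.
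\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

Algorithm~\ref{algo:trial} makes every query $\bj$ once. We bound its output $Y$ from above and from below, and then repeat it.

\medskip
\begin{algorithm}[H]
\caption{\textsc{Trial}}\label{algo:trial}
Draw fresh colors and labels, and form the sets~\eqref{eq:sets}.\\
Make query $\bj$ for every $\bj\in\{0,\ldots,L\}^d$.\\
Return $Y=\max\{2^{|\bj|}:\text{query }\bj\text{ is answered \textsc{Yes}}\}$, or $Y=0$ if there is no \textsc{Yes}.
\end{algorithm}

\begin{lem}\label{lem:upper}
For every $t>0$, we have $\pr(Y\ge t)\le2(L+1)^{d-1}m/t$.
\end{lem}

\begin{proof}
A fixed ordered hyperedge lies in $A_1(j_1)\times\cdots\times A_d(j_d)$ with probability $d^{-d}2^{-|\bj|}$. As $d!\le d^d$, query $\bj$ is answered \textsc{Yes} with probability at most $m2^{-|\bj|}$. Hence
\[
\pr(Y\ge t)\;\le\;m\sum_{\bj:\;2^{-|\bj|}\le1/t}2^{-|\bj|}\;\le\;m\,(L+1)^{d-1}\cdot\frac2t ,
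\]
because for each choice of $j_1,\ldots,j_{d-1}$ the sum over $j_d$ is geometric, with ratio $1/2$ and all terms at most $1/t$.
\end{proof}

\begin{lem}\label{lem:lower}
If $m\ge1$, then $\pr(Y\ge2^{-d}m)\ge p$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:product} to $T=\cF_o$. With probability at least $2^{-d}$, some ordered hyperedge $(v_1,\ldots,v_d)$ has $\prod_ix_i(v_i)\le1/m$. Choose one, looking only at the labels. Its vertices are distinct and the colors are independent of the labels, so $\chi(v_i)=i$ holds for all $i$ with conditional probability $d^{-d}$. Thus both events occur with probability at least $p$.

Suppose that they do. Let $j_i$ be the largest $j\in\{0,\ldots,L\}$ with $x_i(v_i)\le2^{-j}$. Then $v_i\in A_i(j_i)$ for all $i$, so $Y\ge2^{|\bj|}$. If some $j_i$ equals $L$, then $2^{|\bj|}\ge2^L\ge m$. Otherwise $2^{j_i}>1/(2x_i(v_i))$ for all $i$, and multiplying these inequalities gives $2^{|\bj|}>2^{-d}m$.
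\end{proof}

\begin{algorithm}[H]
\caption{\textsc{Estimate}$(\delta)$}\label{algo:estimate}
Run \textsc{Trial} independently $R=8p^{-2}\lceil\ln(2/\delta)\rceil$ times.\\
Return as $\hm$ the $(pR/2)$-th largest of the $R$ outputs, counted with multiplicity.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Since $1/p$ is an integer, so are $R$ and $pR/2$. Algorithm~\ref{algo:estimate} makes at most $R(L+1)^d=\Oh_d(\log^dn\cdot\log(2/\delta))$ queries, none of which depends on an earlier answer. If $m=0$, it returns $0$.

Assume $m\ge1$ and put $t=8p^{-1}(L+1)^{d-1}m$. Let $N_1$ count the trials with $Y\ge2^{-d}m$, and let $N_2$ count those with $Y\ge t$. Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $\E[N_1]\ge pR$ and $\E[N_2]\le pR/4$. By Hoeffding's inequality with deviation $pR/4$, each of the events $N_1<pR/2$ and $N_2\ge pR/2$ has probability at most $e^{-p^2R/8}\le\delta/2$. If neither occurs, then $2^{-d}m\le\hm<t$.
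\end{proof}

\begin{rem}
The algorithm needs no real numbers. It uses a label $x$ only through the largest $j\le L$ with $x\le2^{-j}$, which is distributed as the number of initial heads in $L$ tosses of a fair coin.
\end{rem}

\section{Consequences and comparison}\label{sec:cons}

\paragraph*{Adaptive queries}
The sets~\eqref{eq:sets} are nested, so a standard staircase search saves one more logarithm.

\begin{pre}\label{pre:adaptive}
For $d\ge2$, the guarantee of Theorem~\ref{theo:main} can be obtained with $\Oh_d(\log^{d-1}n\cdot\log(2/\delta))$ adaptive \cid{} queries.
\end{pre}

\begin{proof}
It suffices to compute $Y$ with $(2L+1)(L+1)^{d-2}$ queries. For each choice of $j_3,\ldots,j_d$, start at $(j_1,j_2)=(0,L)$. Increase $j_1$ by one after a \textsc{Yes}, decrease $j_2$ by one after a \textsc{No}, and stop on leaving $\{0,\ldots,L\}^2$. Each step raises $j_1-j_2$ by one, so the walk makes at most $2L+1$ queries.

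Suppose the pair $(a,b)$ has answer \textsc{Yes}. By nesting, so does $(a',b)$ for every $a'\le a$. Hence $j_2$ cannot drop below $b$ while $j_1\le a$, and the walk receives a \textsc{Yes} at some $(a,b')$ with $b'\ge b$. The largest $|\bj|$ with answer \textsc{Yes} is therefore attained on one of the walks.
\end{proof}

\paragraph*{Accurate estimation and sampling}
Bhattacharya \emph{et al.}~\cite[Section 5]{BBGM} insert their estimator into the reduction of Dell \emph{et al.}~\cite{DLM22}. They obtain a $(1\pm\eps)$-approximation of $m$ with $\Oh_d(\eps^{-2}\log^{3d+5}n)$ queries, and an almost uniform hyperedge with $\Oh_d(\eps^{-2}\log^{3d+9}n)$ queries. We do not reprove that reduction. It uses the estimator as a black box, so ours can be substituted. The leading term of its cost is proportional to $b^2q$, where $b$ is the approximation factor of the estimator and $q$ is its number of queries. This quantity is $\Oh_d(\log^{3d}n)$ for Theorem~\ref{theo:bbgm}, and $\Oh_d(\log^{2d-1}n)$ for Proposition~\ref{pre:adaptive} with a rescaled output and $\delta=n^{-\Theta(d)}$.

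\paragraph*{Why is the proof shorter?}
Three parts of the argument in~\cite{BBGM} have disappeared.
\begin{itemize}
\item \emph{The buckets.} In Lemma~\ref{lem:product} every vertex is tested at a rate proportional to its own degree. These rates sum to $1$, so all degrees contribute at once and no bucket has to be selected. This narrows the ratio between the upper and lower guarantees from order $\log^{2d-2}n$ to order $\log^{d-1}n$.
\item \emph{The auxiliary oracles.} The earlier proof introduces three oracles for overlapping sets and simulates each call with $\Oh_d(\log n)$ \cid{} queries. A trial only needs one ordered hyperedge to be colored correctly, with constant probability, so a single coloring serves all of its queries.
\item \emph{The guesses.} The sampling rates do not depend on a guess for $m$. Each trial returns an estimate directly, and one quantile of these estimates is the answer.
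\end{itemize}

\appendix
\section{A probability result}\label{sec:prob}

\begin{lem}[Hoeffding's inequality~\cite{Hoe}]
Let $N$ be a sum of $R$ independent random variables with values in $[0,1]$, and let $a>0$. Then each of $\pr(N\ge\E[N]+a)$ and $\pr(N\le\E[N]-a)$ is at most $e^{-2a^2/R}$.
\end{lem}

\end{document}
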